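\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the spectral gap with soft potentials]{A Short Proof of the Spectral Gap for Kinetic Equations with Soft Potentials in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

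\begin{abstract}
Deng and Duan found that the linearized Landau and non-cutoff Boltzmann equations with soft potentials acquire a spectral gap in a bounded domain with zero inflow. We give a short proof of their theorem in a stronger form: in every bounded Lipschitz domain, a half-plane $\{\Re z>-c_0\}$ is free of spectrum, and $c_0>0$ depends only on the collision kernel and the diameter of the domain. The gap comes from one energy estimate with the multiplier $1+\ve\,x\cdot v/\jv$ for small $\ve$. No compactness theorem, hypoelliptic regularity or macroscopic estimate is involved. The same estimate gives exponential decay for the linear problem with inflow data, including the cutoff case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Models and motivations}

This paper deals with the spectral gap for the linear kinetic equation
\begin{equation}\label{eq}
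\pa_tf+v\cdot\nabla_xf=Lf,\qquad t>0,\ x\in\Omega,\ v\in\R^3,
\end{equation}
where $\Omega\subset\R^3$ is bounded and the incoming particles are prescribed. Here $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, and
\[
Lu=\mu^{-1/2}Q(\mu,\mu^{1/2}u)+\mu^{-1/2}Q(\mu^{1/2}u,\mu)
\]
is the linearization of a collision operator $Q$ of Landau or Boltzmann type. The operator $L$ is self-adjoint and non-positive on $L^2_v=L^2(\R^3)$. Let $\bP$ be the orthogonal projection onto its kernel, which is spanned by $\mu^{1/2}$, $v_i\mu^{1/2}$ and $|v|^2\mu^{1/2}$. With $\jv=(1+|v|^2)^{1/2}$, the classical coercivity estimate reads
\begin{equation}\label{coer}
(-Lu,u)_{L^2_v}\ge\lambda_L\int_{\R^3}\jv^{\kappa}|(\bI-\bP)u|^2\,dv,\qquad\lambda_L>0.
\end{equation}
See \cite[Lemma 5]{Guo02} for the Landau case, \cite[Theorem 8.1]{GS} or \cite[Propositions 2.1 and 2.2]{AMUXY} for the non-cutoff case, and \cite[Lemma 3]{Guo03} for the cutoff case. For soft potentials $\kappa<0$, so \eqref{coer} degenerates at large velocity. On the torus one then obtains sub-exponential decay, at the cost of a velocity weight on the data \cite{Caf,SG}.

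In bounded domains, the fluid part $\bP f$ is usually recovered by compactness \cite{Guo10} or by test functions built from elliptic problems \cite{EGKM,BCMT}. Deng and Duan \cite{DD} discovered that inflow conditions also remove the degeneracy of \eqref{coer}: transport acting on the weight $\exp(-q\,x\cdot v/\jv)$ produces a damping $q|v|^2/\jv$. Their spectral theorem rests on elliptic regularization, an extension operator across $\pa\Omega$, a hypoelliptic estimate, and the stability of essential spectra under relatively compact perturbations. Their decay theorem uses the fluid equations and Poisson problems for the components of $\bP f$. The weight was applied to the nonlinear non-cutoff equation in \cite{Deng23}. Exponential decay for the nonlinear Landau equation with inflow has recently been obtained in $C^{1,1}$ domains \cite{KS} and in $C^3$ domains \cite{OW}.

Our starting point is that the damping $|v|^2/\jv$ vanishes only at $v=0$, where fluid modes cannot concentrate. It therefore controls $\bP f$ as well as the large velocities. If the weight differs from $1$ by $O(\ve)$, this gain has size $\ve$, while the error in the collision term has size $\ve^2$ after one use of the Cauchy--Schwarz inequality. This gives the gap directly.

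The use of $x\cdot v/\jv$ is due to \cite{DD}. The closest precedent known to us for the absorption argument is the work of Yang and Yong \cite{YY} on models with finitely many non-zero velocities, where the collision operator is a matrix. They add a large multiple of the energy to the energy weighted by $e^{-x\cdot v}$, and control the conserved components by the weight alone. Lemma \ref{lem.v} below lets this idea work for an unbounded operator $L$ and a continuum of velocities containing $0$. The remaining tools are classical: existence by duality \cite{Lions}, the Yosida approximation, and Friedrichs' mollifiers \cite{Fr}.

We treat the same three collision operators as \cite{DD}. Subscripts $*$ and primes denote evaluation at $v_*$ and at the post-collisional velocities. The Landau operator is
\[
Q(G,F)=\pa_{v_i}\int_{\R^3}\phi^{ij}(v-v_*)\big[G_*\pa_{j}F-F(\pa_{j}G)_*\big]dv_*,\qquad
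\phi^{ij}(v)=\Big(\delta_{ij}-\frac{v_iv_j}{|v|^2}\Big)|v|^{\gamma+2},
\]
with summation over repeated indices, $-3\le\gamma<-2$ and $\kappa=\gamma+2$. The Boltzmann operator is
\[
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B\,\big[G'_*F'-G_*F\big]\,d\sigma\,dv_*,\qquad B=|v-v_*|^\gamma b(\cos\theta),\quad\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
In the non-cutoff case, $v',v'_*=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$, the kernel is supported in $0<\theta\le\pi/2$, and there
\[
C_b^{-1}\theta^{-1-2s}\le b(\cos\theta)\sin\theta\le C_b\,\theta^{-1-2s},\qquad 0<s<1.
\]
We take $-3<\gamma<-2s$ and $\kappa=\gamma+2s$. In the cutoff case, $v'=v+[(v_*-v)\cdot\sigma]\sigma$, $v'_*=v+v_*-v'$, $0<b\le C|\cos\theta|$, $-3<\gamma<0$ and $\kappa=\gamma$. In all cases $-3<\kappa<0$. As a self-adjoint operator, $L$ is the Friedrichs extension from $C_c^\infty(\R^3)$.

\subsection{Notations}

Throughout, $\Omega$ is a bounded Lipschitz domain with outward normal $n$, and $R=\max\{1,\operatorname{diam}\Omega\}$. We place the origin in $\Omega$, so that $|x|\le R$ on $\overline\Omega$. Put
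\[
T=v\cdot\nabla_x,\qquad X=L^2(\Omega\times\R^3),\qquad\gamma_\pm=\{(x,v)\in\pa\Omega\times\R^3:\pm v\cdot n(x)>0\}.
\]
The sets $\gamma_\pm$ carry the measure $|v\cdot n|\,dS(x)dv$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $X$, and add the subscript $\gamma_\pm$ for those of $L^2(\gamma_\pm)$. Inner products are linear in the first argument. The norm of $L^2_v$ is $|\cdot|_2$. The closed form of $-L$ is denoted by $\cE(u,w)$, and
\[
\cE(u)=\cE(u,u),\qquad\cN(u)=\int_{\R^3}\frac{|v|^2}{\jv}|u|^2\,dv.
\]
Let $Y=\{u\in D(L):\jv u\in L^2_v\}$, with norm $(|\jv u|_2^2+|Lu|_2^2)^{1/2}$. Our space of test functions $\cC$ consists of the $Y$-valued functions of $x$ that are $C^1$ near $\overline\Omega$. Constants $C$ depend only on the collision kernel unless they bound a particular function.

\subsection{Spectral gap}

Let $\cL=-T+L$, with $D(\cL)$ the set of $f\in X$ such that $\cL f\in X$ and $f=0$ on $\gamma_-$. As in \cite{DD}, the operator acts in the weak sense and the outgoing values are square integrable. Precisely, $f\in D(\cL)$ and $\cL f=h$ mean that $f,h\in X$ and that, for some $f_+\in L^2(\gamma_+)$,
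\begin{equation}\label{dom}
(h,\varphi)=(f,T\varphi+L\varphi)-(f_+,\varphi)_{\gamma_+}\qquad\text{for all }\varphi\in\cC.
\end{equation}
No regularity of $f$ is assumed. Testing only with $C_c^\infty(\R^6)$ gives the same operator; see Remark \ref{rem}. Our main result is the following.

\begin{Thm}\label{main}
For each of the three collision operators there is $c>0$, depending only on the collision kernel, such that with $c_0=cR^{-2}$,
\[
\sigma(\cL)\subset\{z\in\C:\Re z\le-c_0\}.
\]
Moreover, $\cL$ generates a strongly continuous semigroup on $X$, and $\|e^{t\cL}\|\le\sqrt3\,e^{-c_0t}$ for $t\ge0$.
\end{Thm}

This contains \cite[Theorem 1.1]{DD}. That theorem asserts, in the Landau and non-cutoff cases, that $\ker\cL=\{0\}$ and that for some $c_0>0$ the essential spectrum lies in $\{\Re z\le-c_0\}$, while the spectrum in $\{\Re z>-c_0\}$ consists of isolated eigenvalues of finite type in $(-c_0,0]$. With our $c_0$, this last part of the spectrum is empty. The norm used in \cite{DD} is equivalent to $\|\cdot\|$, so the spectrum is the same.

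\subsection{Exponential decay for the linear equation}

We next supplement \eqref{eq} with
\begin{equation}\label{data}
f|_{t=0}=f_0,\qquad f|_{\gamma_-}=g.
\end{equation}
A solution is a function $f\in L^2_{\rm loc}([0,\infty);X)$ such that, for some $f_+\in L^2_{\rm loc}([0,\infty);L^2(\gamma_+))$,
\begin{equation}\label{weak}
\int_0^\infty\big[-(f,(\pa_t+T+L)\Phi)+(f_+,\Phi)_{\gamma_+}\big]dt=(f_0,\Phi(0))+\int_0^\infty(g,\Phi)_{\gamma_-}dt
\end{equation}
for all finite sums $\Phi$ of products $\chi(t)\varphi$ with $\chi\in C^1_c([0,\infty))$ and $\varphi\in\cC$.

\begin{Thm}\label{decay}
Let $0\le\lambda\le c_0$, and assume that
\[
I^2:=\|f_0\|^2+\int_0^\infty e^{2\lambda t}\|g(t)\|_{\gamma_-}^2\,dt<\infty.
\]
Then \eqref{eq}, \eqref{data} has a unique solution, and $\|f(t)\|\le CIe^{-\lambda t}$ for all $t\ge0$.
\end{Thm}

If $\sup_te^{\delta_0t}\|g(t)\|^2_{\gamma_-}<\infty$, one may take any $\lambda\le c_0$ with $0<2\lambda<\delta_0$. This gives \cite[Theorem 1.2]{DD}. We do not revisit the nonlinear cutoff problem, which is also treated there.

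Section \ref{sec2} contains an inequality in the velocity variable. Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{decay} in Section \ref{sec4}.

\section{Basic estimates}\label{sec2}

Besides \eqref{coer}, we quote one fact about collision operators. For the non-cutoff Boltzmann operator with $0<s<1$ and $-3<\gamma<-2s$,
\begin{equation}\label{Kb}
|\mu^{-1/2}Q(\mu^{1/2}u,\mu)|_2\le C|u|_2;
\end{equation}
see \cite[Lemma 2.15]{AMUXY} or \cite[Theorem 3.2]{Deng20}. Both facts concern the variable $v$ only.

\begin{Lem}\label{lem.split}
One can write $L=-A+K$, where $K$ is bounded on $L^2_v$ and $A\ge0$ is self-adjoint with closed form $a$, in such a way that the following hold.
\begin{enumerate}
\item[(i)] For $j>0$, the operator $J_j=j(j+A)^{-1}$ preserves the bound $|u|\le\mu^{1/2}$.
\item[(ii)] If $p(v)$ is smooth and real, $|p|\le1$ and $|\nabla p|\le1$, then multiplication by $p$ preserves the form domain, and $a(pu)\le2a(u)+C|u|_2^2$.
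\end{enumerate}
\end{Lem}

\begin{proof}
It suffices to prove the estimates for $u\in C_c^\infty$. Write $U=\mu^{-1/2}u$, and note that $\int|v-v_*|^\kappa\mu_*\,dv_*\le C$. In the first two cases we take
\[
Au=-\mu^{-1/2}Q(\mu,\mu^{1/2}u),\qquad Ku=\mu^{-1/2}Q(\mu^{1/2}u,\mu).
\]

\smallskip\noindent{\bf Case I: Landau equation.}
For $w=\mu^{1/2}W\in C_c^\infty$, integration by parts gives
\[
a(u)=\int(\phi^{ij}*\mu)\,\pa_iU\,\pa_j\overline U\,\mu\,dv,\qquad
(Ku,w)_{L^2_v}=\int\big(\phi^{ij}*(\mu\pa_jU)\big)\,\mu\,\pa_i\overline W\,dv.
\]
Since $|\phi^{ij}*\mu|\le C$, the product rule gives (ii). Next, $\mu\nabla U=\nabla(\mu^{1/2}u)+v\mu^{1/2}u$, so its Fourier transform is bounded by $\langle\xi\rangle$ times a function whose $L^2$ and $L^\infty$ norms are at most $C|u|_2$. By homogeneity $|\widehat{\phi^{ij}}(\xi)|\le C|\xi|^{-\gamma-5}$, and $\langle\xi\rangle^2|\xi|^{-\gamma-5}\in L^1+L^\infty$. Plancherel's theorem shows that $K$ is bounded.

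\smallskip\noindent{\bf Case II: Non-cutoff Boltzmann equation.}
Here $K$ is bounded by \eqref{Kb}, and
\[
a(u)=\frac12\iiint B\mu\mu_*|U'-U|^2\,d\sigma\,dv_*\,dv.
\]
Now (ii) follows from $p'U'-pU=p'(U'-U)+(p'-p)U$ and
\[
\int_{\mathbb S^2}B|p'-p|^2d\sigma\le C|v-v_*|^\gamma\int_0^\infty\min\{1,|v-v_*|^2\theta^2\}\frac{d\theta}{\theta^{1+2s}}=C|v-v_*|^{\kappa}.
\]

In Cases I and II, the form $a$ does not increase when $U$ is composed with a smooth contraction fixing $0$. Its closure is thus a Dirichlet form in the variable $U\in L^2(\mu\,dv)$. The resolvent of such a form preserves positivity and the bound $|U|\le1$ \cite[Theorems 3.1.1 and 1.4.1]{FOT}. This is (i).

\smallskip\noindent{\bf Case III: Cutoff Boltzmann equation.}
We have
\[
\cE(u)=\frac14\iiint B\mu\mu_*|U'+U'_*-U-U_*|^2\le4\iiint B\mu_*|u|^2\le C|u|_2^2 .
\]
So we may take $A=0$ and $K=L$.
\end{proof}

\begin{Lem}\label{lem.v}
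There is $C_*\ge1$ such that, for $p=e\cdot v/\jv$ with $e\in\R^3$, $|e|\le1$, and all $u\in Y$,
\begin{equation}\label{vel}
|u|_2^2+\cE(pu)\le C_*\big(\cE(u)+\cN(u)\big).
\end{equation}
\end{Lem}

\begin{proof}
Let $0<r\le1$. On the ball $|v|<r$ we use \eqref{coer} for $(\bI-\bP)u$ and the bound $\sup|\bP u|\le C|u|_2$. Outside this ball, $|v|^2/\jv\ge r^2/2$. Therefore
\[
|u|_2^2\le C\cE(u)+Cr^3|u|_2^2+2r^{-2}\cN(u).
\]
Fixing $r$ small bounds $|u|_2^2$. Since $|\cE(u)-a(u)|\le\|K\|\,|u|_2^2$, Lemma \ref{lem.split}(ii) gives $\cE(pu)\le2\cE(u)+C|u|_2^2$, and \eqref{vel} follows.
\end{proof}

\section{Spectral gap}\label{sec3}

Set
\[
\ve=\frac1{2C_*R^2},\qquad c_0=\frac{\ve}{6C_*},\qquad m(x,v)=1+\ve\,\frac{x\cdot v}{\jv}.
\]
Then $\frac12\le m\le\frac32$ on $\overline\Omega\times\R^3$, and $Tm=\ve|v|^2/\jv$. The gap comes from the following estimate for the formal adjoint $T+L$ of $\cL$.

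\begin{Lem}\label{lem.key}
For every $\varphi\in\cC$,
\begin{equation}\label{key}
c_0\|m^{1/2}\varphi\|^2+\tfrac12\|m^{1/2}\varphi\|_{\gamma_-}^2\le\Re(-T\varphi-L\varphi,m\varphi)+\tfrac12\|m^{1/2}\varphi\|_{\gamma_+}^2 .
\end{equation}
\end{Lem}

\begin{proof}
By the divergence theorem,
\[
\Re(-T\varphi-L\varphi,m\varphi)+\tfrac12\|m^{1/2}\varphi\|_{\gamma_+}^2-\tfrac12\|m^{1/2}\varphi\|_{\gamma_-}^2=\int_\Omega\Big[\Re\cE(\varphi,m\varphi)+\frac\ve2\cN(\varphi)\Big]dx.
\]
Fix $x$ and write $m=1+\ve Rp$, with $p$ as in Lemma \ref{lem.v} for $e=x/R$. The Cauchy--Schwarz inequality for the non-negative form $\cE$ and \eqref{vel} give
\[
\Re\cE(\varphi,m\varphi)\ge\frac12\cE(\varphi)-\frac{\ve^2R^2}2\cE(p\varphi)\ge\frac12\cE(\varphi)-\frac\ve4\big(\cE(\varphi)+\cN(\varphi)\big).
\]
Since $\ve\le1$, the integrand is at least
\[
\frac\ve4\big(\cE(\varphi)+\cN(\varphi)\big)\ge\frac{\ve}{4C_*}|\varphi|_2^2\ge c_0|m^{1/2}\varphi|_2^2.\qedhere
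\]
\end{proof}

By duality, this solves the resolvent equation. We use the equivalent norm $\|f\|_*=\|m^{-1/2}f\|$ on $X$.

\begin{Lem}\label{lem.ex}
Let $\delta=\Re z+c_0>0$ and $h\in X$. There is $f\in D(\cL)$ with $(z-\cL)f=h$ and $\|f\|_*\le\delta^{-1}\|h\|_*$.
\end{Lem}

\begin{proof}
Put $S\varphi=(\bar z-T-L)\varphi$. By \eqref{key} and Young's inequality,
\[
\delta^2\|m^{1/2}\varphi\|^2\le\|m^{1/2}S\varphi\|^2+\delta\|m^{1/2}\varphi\|^2_{\gamma_+}.
\]
Hence $\big(m^{1/2}S\varphi,(\delta m)^{1/2}\varphi|_{\gamma_+}\big)\mapsto(h,\varphi)$ is a well-defined antilinear functional on a subspace of $X\times L^2(\gamma_+)$, with norm at most $\delta^{-1}\|h\|_*$. The Riesz theorem provides $f\in X$ and $f_+\in L^2(\gamma_+)$ with $\|f\|_*\le\delta^{-1}\|h\|_*$ and
\begin{equation}\label{res}
(f,S\varphi)+(f_+,\varphi)_{\gamma_+}=(h,\varphi)\qquad\text{for all }\varphi\in\cC.
\end{equation}
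By \eqref{dom}, this says that $(z-\cL)f=h$.
\end{proof}

It remains to know that weak solutions are unique for large $z$. This would be immediate from the energy identity on $D(\cL)$, which is used without proof in \cite{DD}. Since kinetic traces are delicate even in smooth domains \cite{NV}, we give a direct argument, by testing against bounded solutions of an adjoint problem. A related duality argument for the Landau equation in $C^{1,1}$ domains appears in \cite{KS}.

\begin{Lem}\label{lem.un}
If $z$ is real and $z>\|K\|$, then $z-\cL$ is injective.
\end{Lem}

\begin{proof}
Fix $k\in C_c(\Omega\times\R^3)$, and choose $M$ with $|k|\le zM\mu^{1/2}$.

\smallskip\noindent{\bf Step 1.} We solve $(z-T+A)\psi=k$ with $\psi=0$ on $\gamma_+$. Precisely, we find $\psi$ on $\Omega\times\R^3$ and $\psi_-$ on $\gamma_-$, both bounded in modulus by $M\mu^{1/2}$, such that $\|\psi\|\le\|k\|/z$ and
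\begin{equation}\label{adj}
(\psi,(z+T+A)\varphi)+(\psi_-,\varphi)_{\gamma_-}=(k,\varphi)\qquad\text{for all }\varphi\in\cC.
\end{equation}
Let $\tau(x,v)$ be the first time $t>0$ at which $x+tv$ leaves $\Omega$, and put
\[
G_jw(x,v)=\int_0^{\tau(x,v)}e^{-(z+j)t}w(x+tv,v)\,dt.
\]
Both for $\|w\|$ and for $\|\mu^{-1/2}w\|_{L^\infty}$, the operator $G_j$ has norm at most $(z+j)^{-1}$, and $J_j$ has norm at most $1$. The Neumann series therefore solves $\psi_j=G_j(k+jJ_j\psi_j)$, with $\|\psi_j\|\le\|k\|/z$ and $|\psi_j|\le M\mu^{1/2}$.

Fix $v\ne0$. By the area formula for the projection of $\pa\Omega$ onto $v^\perp$, almost every line parallel to $v$ meets $\pa\Omega$ finitely often and transversally. It thus meets $\Omega$ in finitely many segments, each running from $\gamma_-$ to $\gamma_+$. On each segment $(z+j-T)\psi_j=k+jJ_j\psi_j$. The function $\psi_j$ vanishes at the end of the segment, and its value $\psi_{j,-}$ at the start is bounded by $M\mu^{1/2}$. Integrating by parts on the segments and using the area formula again, we obtain \eqref{adj} for $(\psi_j,\psi_{j,-})$, with $j-jJ_j$ in place of $A$. As $j\to\infty$, we have $(j-jJ_j)\varphi=J_jA\varphi\to A\varphi$ in $X$. Any weak limit point of $(\psi_j,\psi_{j,-})$ in $X\times L^2(\gamma_-)$ has the required properties.

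\smallskip\noindent{\bf Step 2.} We construct $\psi^\eta\in\cC$ such that, as $\eta\to0$,
\begin{equation}\label{appr}
\psi^\eta\to\psi\ \text{ and }\ (z-T+A)\psi^\eta\to k\ \text{ in }X,\qquad\psi^\eta\rightharpoonup0\ \text{ in }L^2(\gamma_+).
\end{equation}
By the interior cone property of Lipschitz domains, there are finitely many $\zeta_i,\rho_i\in C_c^\infty(\R^3;[0,\infty))$ with the following properties: $\sum_i\zeta_i=1$ near $\overline\Omega$, $\int\rho_i=1$, and $x+\eta\operatorname{supp}\rho_i\subset\Omega$ for $x\in\overline\Omega\cap\operatorname{supp}\zeta_i$ and small $\eta>0$. For $w$ extended by zero outside $\Omega$, let $w_{i,\eta}(x,v)=\int\rho_i(y)w(x+\eta y,v)\,dy$. Define
\[
\psi^\eta=\sum_i\zeta_i\psi_{i,\eta}.
\]
Then $|\psi^\eta|\le M\mu^{1/2}$, and the $x$-derivatives of $\psi_{i,\eta}$ are bounded by multiples of $\mu^{1/2}$.

For $x$ near $\overline\Omega\cap\operatorname{supp}\zeta_i$ and $u\in Y$, test \eqref{adj} with $\eta^{-3}\rho_i((\cdot-x)/\eta)\,u$. This gives
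\[
(\psi_{i,\eta}(x),Au)_{L^2_v}=\big((k_{i,\eta}-z\psi_{i,\eta}+T\psi_{i,\eta})(x),u\big)_{L^2_v}.
\]
The space $Y$ is a core for $A$: by Lemma \ref{lem.split}(i) it contains $J_1u$ for every $u\in C_c(\R^3)$. Hence $\psi_{i,\eta}(x)\in D(A)$ and $A\psi_{i,\eta}=k_{i,\eta}-z\psi_{i,\eta}+T\psi_{i,\eta}$. The right side is a smooth $L^2_v$-valued function of $x$, and $A$ is closed, so $\psi^\eta\in\cC$. Clearly $\psi^\eta\to\psi$ in $X$. Since $\jv\psi\in X$ and $\sum_iT\zeta_i=0$ on $\Omega$, we also have
\[
(z-T+A)\psi^\eta=\sum_i\zeta_ik_{i,\eta}-\sum_i(T\zeta_i)\psi_{i,\eta}\to k\quad\text{in }X.
\]
For $\varphi\in\cC$, the divergence theorem and \eqref{adj} now yield
\[
(\psi^\eta,\varphi)_{\gamma_+}-(\psi^\eta,\varphi)_{\gamma_-}=(\psi^\eta,(z+T+A)\varphi)-((z-T+A)\psi^\eta,\varphi)\to-(\psi_-,\varphi)_{\gamma_-}.
\]
The boundary values of $\psi^\eta$ are bounded in $L^2(\gamma_+\cup\gamma_-)$, and the boundary values of elements of $\cC$ are dense in that space. So the last limit holds for all $\varphi\in L^2(\gamma_+\cup\gamma_-)$. Taking $\varphi=0$ on $\gamma_-$ completes the proof of \eqref{appr}.

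\smallskip\noindent{\bf Step 3.} Let $(z-\cL)f=0$. Take $h=0$ and $\varphi=\psi^\eta$ in \eqref{res}, and let $\eta\to0$. By \eqref{appr}, $(f,k)=(f,K\psi)$, so that $|(f,k)|\le z^{-1}\|K\|\,\|f\|\,\|k\|$. The functions $k$ are dense in $X$ and $\|K\|<z$. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{lem.ex} and \ref{lem.un}, each real $z>\|K\|$ is in the resolvent set, and
\begin{equation}\label{bound}
\|(z-\cL)^{-1}h\|_*\le(\Re z+c_0)^{-1}\|h\|_* .
\end{equation}
In particular $\cL$ is closed. By the Neumann series, the open disc with center $z$ and radius $z+c_0$ lies in the resolvent set. As $z\to+\infty$, these discs exhaust $\{\Re z>-c_0\}$. Lemma \ref{lem.ex} then gives \eqref{bound} on this whole half-plane.

The domain $D(\cL)$ contains the products of functions in $C_c^\infty(\Omega)$ and $C_c^\infty(\R^3)$, so it is dense. By the Hille--Yosida theorem, $\cL+c_0$ generates a contraction semigroup for $\|\cdot\|_*$. The factor $\sqrt3$ comes from $\frac12\le m\le\frac32$. Finally, $c_0=(12C_*^2)^{-1}R^{-2}$.
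\end{proof}

\begin{Rem}\label{rem}
The proofs do not use this remark, which only compares \eqref{dom} with its version for smooth test functions. The space $C_c^\infty(\R^3)$ is dense in $Y$. This is clear in the cutoff case. In the Landau case, $A$ is a locally uniformly elliptic operator with smooth bounded coefficients, and one truncates and uses interior $H^2$ regularity. In the non-cutoff case, \cite[Theorem 1.2]{Deng20} shows that $L$ generates a strongly continuous semigroup on $L^2(\jv^2dv)$, with a domain in which the Schwartz class, and hence $C_c^\infty$, is dense. This domain embeds continuously in $Y$, and it is dense there because $j(j-L)^{-1}u\to u$ in $Y$ for $u\in Y$.

Now project $\varphi\in\cC$ orthogonally in $Y$ onto increasing finite-dimensional subspaces of $C_c^\infty(\R^3)$ with dense union, and then mollify in $x$. This approximates $\varphi$ in $C^1(\overline\Omega;Y)$. So \eqref{dom} holds for all $\varphi\in\cC$ once it holds for all $\varphi\in C_c^\infty(\R^6)$.
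\end{Rem}

\section{Exponential decay for the linear equation}\label{sec4}

\begin{proof}[Proof of Theorem \ref{decay}]
For a test function $\Phi$ as in \eqref{weak}, put $H=-(\pa_t+T+L)\Phi$. Since $\lambda\le c_0$, \eqref{key} gives
\[
-\frac d{dt}\big(e^{-2\lambda t}\|m^{1/2}\Phi\|^2\big)+e^{-2\lambda t}\|m^{1/2}\Phi\|_{\gamma_-}^2\le e^{-2\lambda t}\big(2\Re(H,m\Phi)+\|m^{1/2}\Phi\|_{\gamma_+}^2\big).
\]
Integrating over $(t,\infty)$ and using Young's inequality, we find
\[
\sup_{t\ge0}e^{-2\lambda t}\|\Phi\|^2+\int_0^\infty e^{-2\lambda t}\|\Phi\|_{\gamma_-}^2dt\le C\Big(\int_0^\infty e^{-\lambda t}\|H\|\,dt\Big)^2+C\int_0^\infty e^{-2\lambda t}\|\Phi\|_{\gamma_+}^2dt.
\]
The right side of \eqref{weak} is therefore an antilinear functional of
\[
\big(e^{-\lambda t}H,\,e^{-\lambda t}\Phi|_{\gamma_+}\big)\in L^1(0,\infty;X)\times L^2(0,\infty;L^2(\gamma_+))
\]
with norm at most $CI$. The Hahn--Banach theorem produces a solution with $\|e^{\lambda t}f\|_{L^\infty(0,\infty;X)}\le CI$. By \eqref{weak}, $t\mapsto(f(t),\varphi)$ has a continuous representative for each $\varphi\in\cC$. Thus $f$ has a weakly continuous representative, for which the bound holds at every time.

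For uniqueness, let $f$ solve \eqref{weak} with $f_0=0$ and $g=0$. Given $\chi\in C_c^\infty(0,1)$, set $F(t)=\int_0^\infty\chi(t-r)f(r)\,dr$. This is a smooth $X$-valued function with $F(0)=0$. Testing \eqref{weak} with $\Phi(r)=\overline{\chi(t-r)}\,\varphi$ shows that $F(t)\in D(\cL)$ and $F'(t)=\cL F(t)$. By Theorem \ref{main}, $F(t)=e^{t\cL}F(0)=0$. Since $\chi$ is arbitrary, $f=0$.
\end{proof}

\end{document}
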